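# Sum-of-squares certificates on the cube: optimal dependence on dimension and degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a polynomial of degree $d$ with $0\le f\le 1$ on $[-1,1]^n$. We prove that $f+\varepsilon$ has a Putinar certificate of degree $O\big(nd\,\varepsilon^{-1/4}\log^{7/2}(e/\varepsilon)\big)$. We also prove that degree $\Omega(nd\,\varepsilon^{-1/4})$ is necessary in general, even for Schmüdgen certificates. All implied constants are absolute. Thus the distance from pseudo-moments of degree $r$ to true moments of degree $d$ is $(nd/r)^{4-o(1)}$, uniformly in $n$ and $d$.

## 1. Introduction

Let $I^n=[-1,1]^n$. Write $Q_r$ for the set of polynomials $\sigma_0+\sum_j(1-x_j^2)\sigma_j$, where the $\sigma_j$ are sums of squares and each term has degree at most $r$. Define $T_r\supseteq Q_r$ in the same way, allowing products of the generators $1-x_j^2$. Linear functionals nonnegative on these cones are called *pseudo-moment functionals*.

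Blekherman, Rincón, Sinn, Vinzant and Yu [1] showed that on the cube the tropicalized pseudo-moment cones stabilize, in general without reaching the tropicalized moment cone. The cones themselves converge, by the theorems of Putinar and Schmüdgen. We determine how fast.

Let $D_Q(n,d,\varepsilon)$ be the least $r$ such that $f+\varepsilon\in Q_r$ for every $f$ of degree at most $d$ with $0\le f\le1$ on $I^n$. Define $D_T\le D_Q$ likewise.

### Previous results

- Laurent and Slot [2] proved $D_T=O_{n,d}(\varepsilon^{-1/2})$, with a constant of size $n^{O(d)}$.
- Baldi and Slot [3] proved $D_Q=O_{n,d}(\varepsilon^{-1})$ and a lower bound of order $\varepsilon^{-1/8}$.
- Gribling, de Klerk and Vera [4] reached $\varepsilon^{-1/2}$ for $D_Q$, up to logarithms. Their bound, like that of Bach and Rudi [5] on the torus, involves the $\ell_1$ norm of the coefficients. This can be much larger than the supremum norm.
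- Blomenhofer et al. [6] recently announced, with Lean certificates, that $D_Q=O_{n,d}(\varepsilon^{-1/4})$ and that the exponent is optimal. Zhao and Gan [7] obtained this exponent on the torus. These statements concern fixed $n$ and $d$ and leave the dependence on them unspecified.
- On the sphere, Fang and Fawzi [8] proved a bound linear in the dimension, $O_d(n\varepsilon^{-1/2})$, with the weaker exponent.

### New results

Throughout, $c,C,C_0,\dots$ denote positive **absolute** constants.

**Theorem 1.** Put $\mathcal L=\log(e/\varepsilon)$.

(a) For all $n,d\ge1$ and $0<\varepsilon\le1$,
$$D_Q(n,d,\varepsilon)\le C(n+\mathcal L)\,d\,\varepsilon^{-1/4}\mathcal L^{5/2}\le 2C\,nd\,\varepsilon^{-1/4}\mathcal L^{7/2}.$$

(b) For all $n\ge3$, $d\ge4$ and $0<\varepsilon\le c$,
$$D_T(n,d,\varepsilon)\ge c\,nd\,\varepsilon^{-1/4}.$$

So the dependence on $n$ and on $d$ is exactly linear, simultaneously with the optimal exponent of $\varepsilon$. The remaining gap is a power of $\log(1/\varepsilon)$. For fixed $n,d$ this factor is unnecessary by [6]. We do not know whether it can be removed uniformly.

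To state the dual form, let
$$E(n,d,r)=\sup_\Lambda\ \inf_\mu\ \sup_f\ \Big|\Lambda(f)-\int f\,d\mu\Big|.$$
Here $\Lambda\ge0$ on $Q_r$ with $\Lambda(1)=1$, $\mu$ is a probability measure on $I^n$, and $f$ has degree at most $d$ with $|f|\le1$ on $I^n$.

**Corollary 2.** For $n\ge3$, $d\ge4$ and $r\ge Cnd$,
$$c\,(nd/r)^4\le E(n,d,r)\le C\,(nd/r)^4\log^{14}\!\big(r/(nd)\big).$$

We also obtain an effective Putinar theorem for arbitrary constraints, with an absolute constant.

**Corollary 3.** Let $f,g_1,\dots,g_m$ have degree at most $d$ and modulus at most $1$ on $I^n$, where $m,d\ge1$. Put $v=\max(0,-g_1,\dots,-g_m)$. Suppose $f\ge-\kappa v^{1/L}$ on $I^n$, with $\kappa,L\ge1$. Let $0<\varepsilon\le1$ and $K=m(2\kappa/\varepsilon)^{2L}$. Then $f+\varepsilon$ has a representation of degree at most
$$C(n+m)\,d^2K^{1/4}\log^{7/2}K$$
in the quadratic module generated by the $g_i$ and the $1-x_j^2$.

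By Łojasiewicz's inequality, such $\kappa,L$ exist whenever $f\ge0$ on the feasible set. For $L>1$, the bounds of [6, 7] have a better exponent of $\varepsilon$, but their constants depend on the constraints in an unspecified way.

### Method

The main step of the upper bound (Section 3) shows that the first three moments of a pseudo-moment functional of degree $O(n)$ behave like those of a true random vector of controlled size. The error therefore comes from fourth derivatives, as in the Fefferman–Phong inequality [9]. Section 4 glues the resulting local certificates into an analytic one. Section 5 makes it polynomial. Section 6 proves the lower bound.

Several ideas are borrowed. Conditioning to reduce correlations comes from [10, 11], and its matrix form from [12]. Section 2 adapts Blei's multilinear Grothendieck inequality [13]. Smooth or analytic sums of squares are used as intermediaries in [5, 7]. The lower bound combines the parity lower bound [14, 15] with polynomial growth estimates, in the spirit of [3, 16].

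### Notation

We write $\|x\|$ for the $\ell_\infty$ norm and $|x|$ for the Euclidean or Hilbert–Schmidt norm. For a symmetric matrix $S$, put $S(u)=u^{\mathsf T}Su$.

A trigonometric polynomial $\psi$ has degree at most $d$ if its frequencies $l$ satisfy $\sum_j|l_j|\le d$. We write $\|\psi\|_\infty$ for its supremum on $\mathbb R^n$. Bernstein's inequalities, applied along real lines, give
$$\|v\cdot\nabla\psi\|_\infty\le d\|v\|\,\|\psi\|_\infty\quad(v\in\mathbb R^n),\qquad |\psi(\theta)|\le e^{d\|\operatorname{Im}\theta\|}\|\psi\|_\infty\quad(\theta\in\mathbb C^n).\tag{1}$$

## 2. Truncating Gaussian vectors without loss in the dimension

For a tensor $\tau$ on $\mathbb R^n$, let $\|\tau\|_\wedge=\sup\langle T,\tau\rangle$, the supremum being over multilinear forms with $|T(v_1,\dots,v_k)|\le\prod\|v_i\|$. Grothendieck's inequality states that, for vectors in a Hilbert space,
$$\big\|(\langle\alpha_i,\beta_j\rangle)_{ij}\big\|_\wedge\le K_G\max_i|\alpha_i|\max_j|\beta_j|.$$
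In particular, if the coordinates of random vectors $Z,\bar Z$ have $L^2$ norm at most $2$, then
$$\|\mathbb E\,Z\otimes Z-\mathbb E\,\bar Z\otimes\bar Z\|_\wedge\le C\max_i\|Z_i-\bar Z_i\|_{L^2}.\tag{2}$$

For $\lambda\ge1$ put $\vartheta=3e^{-\lambda^2/16}$. If $g$ is a standard Gaussian vector and $M$ is a matrix with $|M|\le1$, convexity gives $\mathbb E\,e^{|Mg|^2/4}\le\sqrt2$. Hence
$$\big\|\,|Mg|\,1_{|Mg|>\lambda}\big\|_{L^2}\le\vartheta.\tag{3}$$

**Lemma 4.** Let $M_i$ be matrices and $\alpha_j,\beta_k$ vectors, with $|M_i|,|\alpha_j|,|\beta_k|\le1$ for $i,j,k\in[n]$. For independent standard Gaussian vectors $g,g'$, put
$$U_i=g^{\mathsf T}M_ig',\qquad a_j=\langle\alpha_j,g\rangle,\qquad b_k=\langle\beta_k,g'\rangle.$$
Let $\tau_{ijk}=\alpha_j^{\mathsf T}M_i\beta_k=\mathbb E\,U_ia_jb_k$. Then $\|\tau\|_\wedge\le C$.

Moreover, there are random vectors with $\|\bar U\|\le\lambda^2$ and $\|\bar a\|,\|\bar b\|\le\lambda$, obtained from $U,a,b$ by setting some coordinates to zero, such that each coordinate changes by at most $2\vartheta$ in $L^2$ and
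$$\|\tau-\mathbb E\,\bar U\otimes\bar a\otimes\bar b\|_\wedge\le C\lambda^2\vartheta.$$

*Proof.* Let $K\le n^3$ be the supremum of $\|\tau\|_\wedge$ over all such data, with $n$ fixed. The same bound applies to tensors $\langle M_i,\alpha_j\otimes\beta_k\rangle$ formed in arbitrary Hilbert spaces, by projection onto the spans of the $\alpha_j$ and of the $\beta_k$.

Put $F_i=M_ig'\,1_{|M_ig'|\le\lambda}$ and $U_i'=\langle g,F_i\rangle$. Define
$$\bar U_i=U'_i1_{|U'_i|\le\lambda^2},\qquad\bar a_j=a_j1_{|a_j|\le\lambda},\qquad\bar b_k=b_k1_{|b_k|\le\lambda}.$$
The $L^2$ estimates follow from (3), applied also conditionally on $g'$.

Taking inner products of vector-valued functions of $g'$, we have
$$\mathbb E(U-U')_ia_jb_k=\langle M_ig'-F_i,\ \alpha_j\otimes b_k\rangle,\qquad \mathbb E\,U'_ia_j(b-\bar b)_k=\langle F_i,\ \alpha_j\otimes(b_k-\bar b_k)\rangle.$$
Each of these tensors has norm at most $K\vartheta$. For fixed $g'$, Grothendieck's inequality gives $\|\mathbb E_g(U'\otimes a-\bar U\otimes\bar a)\|_\wedge\le2K_G\lambda\vartheta$. Since $\|\bar b\|\le\lambda$,
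$$\|\tau-\mathbb E\,\bar U\otimes\bar a\otimes\bar b\|_\wedge\le2K\vartheta+2K_G\lambda^2\vartheta.$$
Thus $K\le\lambda^4+2K\vartheta+2K_G\lambda^2\vartheta$. Choosing an absolute $\lambda$ with $\vartheta\le1/4$ shows $K\le C$. Both claims follow. ∎

## 3. The local theorem

**Proposition 5.** Let $0<\delta\le1/e$ and $J\subseteq[n]$. Let $p(\xi)$ be a real polynomial of degree at most $3$, even in $\xi_j$ for each $j\in J$. Assume
$$|p|\le3\ \text{ on }I^n,\qquad p(\xi)\ge-\delta\|\xi\|^4\ \text{ on }\mathbb R^n.$$
Then $p+C_0\delta\log^6(1/\delta)$ is a finite sum $\sum_\alpha s_\alpha^2$, where:

- the $s_\alpha$ are holomorphic on the open unit polydisc and real at real points;
- $\sum_\alpha|s_\alpha|^2\le C^n$ on that polydisc;
- each $s_\alpha$ is even in all $\xi_j$ with $j\in J$, except for at most one, in which it is odd.

Put $\ell=\log(1/\delta)$. The proof has four steps.

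### Step 1. Reduction to pseudo-moments

For $j\notin J$ put $\eta_j=\xi_j$ and $\gamma_j=1-\eta_j^2$. For $j\in J$ put $\eta_j=\xi_j^2$ and $\gamma_j=\eta_j(1-\eta_j)$. Put $\gamma_0=1$. Then $p$ is a polynomial in $\eta$.

Define
$$\rho_{\pm3}(t)=\frac{t^2\pm3t+4}{18},\qquad\rho_0(t)=\frac{5-t^2}{9}.$$
For $t\in[-1,1]$ these form a probability distribution on $\{-3,0,3\}$. Its mean is $t$, its variance is $4$, and its fourth central moment is $36-3t^2(1-t^2)$.

An *outcome of length* $k$, for $0\le k\le n$, is a list $\omega=(y;(j_1,b_1),\dots,(j_k,b_k))$ with $y\in\{-3,0,3\}^n$, $j_i\in[n]$ and $b_i=\pm1$. Its weight is
$$W_\omega(\eta)=\prod_{j=1}^n\rho_{y_j}(\eta_j)\prod_{i=1}^k\frac{2+b_i\eta_{j_i}}{4n}.$$
The weights of length $0$ sum to $1$. The weights of the one-step extensions of $\omega$ sum to $W_\omega$.

Let $\mathcal K$ be the convex cone generated by the polynomials $W_\omega\gamma_jq(\eta)^2$, with $0\le j\le n$ and $\deg q\le2$. It is closed, since it is a finite sum of closed finite-dimensional cones of polynomials that are all nonnegative on $[\frac14,\frac34]^n$. We claim that it suffices to prove
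$$p+C_0\delta\ell^6\in\mathcal K.\tag{4}$$

Indeed, take a representation $\sum_\alpha W_\alpha\gamma_{j(\alpha)}q_\alpha^2$, and absorb the factors $1/(4n)$ into the $q_\alpha$. Each $W_\alpha$ is then a product of at most $2n$ univariate factors. Each factor is at least $1/9$ on $[-1,1]$, and is zero-free with modulus at most $3$ on the unit disc.

It follows that $\sum q_\alpha^2\le C^n$ for $\eta\in[\frac14,\frac34]^n$. The vector $(q_\alpha)$ is quadratic, so expansion about the centre of this box and polarization give $\sum|q_\alpha|^2\le C^n$ on the unit polydisc. Now take $s_\alpha=\sqrt{W_\alpha}\sqrt{\gamma_{j(\alpha)}}\,q_\alpha$, where $\sqrt{\gamma_j}$ means $\xi_j\sqrt{1-\xi_j^2}$ for $j\in J$. These functions have the required properties.

By separation, (4) follows if
$$\Lambda(p)\ge-C_0\delta\ell^6\tag{5}$$
for every linear functional $\Lambda$ on $\mathbb R[\eta]$ that is nonnegative on $\mathcal K$ and satisfies $\Lambda(1)=1$ and $\Lambda(W_\omega)>0$ for all $\omega$. The last two conditions can be arranged by adding a small multiple of evaluation at $(\frac12,\dots,\frac12)$ and normalizing. Fix such a $\Lambda$.

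### Step 2. Conditioning

Among outcomes of a given length, assign to $\omega$ the probability $\Lambda(W_\omega)$. Put $\Lambda_\omega(q)=\Lambda(W_\omega q)/\Lambda(W_\omega)$. Let $\mu_\omega$ and $\Gamma_\omega$ be the mean and covariance of $\eta$ under $\Lambda_\omega$, and let $\Gamma$ be its covariance under $\Lambda$. Positivity on $\mathcal K$ gives
$$\Gamma_\omega\succeq0,\qquad \Lambda_\omega(\eta_j^2)\le1\ \text{ for all }j,\qquad \Lambda_\omega(\eta_j^2)\le\Lambda_\omega(\eta_j)\le1\ \text{ for }j\in J.$$

Given $\omega$, the extension $(j,b)$ has probability $(2+b\mu_{\omega,j})/(4n)$. It changes the mean by $b\,\Gamma_\omega e_j/(2+b\mu_{\omega,j})$. Since $\sum_{b}(2+b\mu_{\omega,j})^{-1}\ge1$, this change has covariance at least $\Gamma_\omega^2/(4n)$.

Write $\mathbb E_k$ for expectation over outcomes of length $k$. The law of total variance gives
$$\mathbb E_k\Gamma_\omega-\mathbb E_{k+1}\Gamma_\omega\succeq\frac1{4n}\mathbb E_k\Gamma_\omega^2,\qquad\mathbb E_0\Gamma_\omega\preceq\Gamma.$$
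From now on, choose the length uniformly from $\{0,\dots,n-1\}$. Telescoping yields
$$\mathbb E\,\Gamma_\omega\preceq\Gamma,\qquad\mathbb E\,\Gamma_\omega^2\preceq4\Gamma.\tag{6}$$

Put $v=\eta-\mu_\omega$. We claim that, for every vector $u$ and symmetric matrix $A$,
$$\big|\mathbb E\,\Lambda_\omega[\langle u,v\rangle\,v^{\mathsf T}Av]\big|\le14\,|A|\sqrt{\Gamma(u)}.\tag{7}$$

Let $z=y-\eta$ and $w=y-\mu_\omega=\Lambda_\omega(z)$. Since $z=w-v$ and $\Lambda_\omega(v)=0$,
$$\Lambda_\omega[\langle u,v\rangle v^{\mathsf T}Av]=\Lambda_\omega[\langle u,v\rangle(z^{\mathsf T}Az-4\operatorname{tr}A)]+2\langle Aw,\Gamma_\omega u\rangle.\tag{8}$$

For any polynomial $F$,
$$\mathbb E\,\Lambda_\omega[F(y,\eta)]=\Lambda\Big[\sum_yF(y,\eta)\prod_j\rho_{y_j}(\eta_j)\Big].$$
In the inner sum the $z_j$ are independent and centred, with variance $4$. Therefore $\mathbb E|Aw|^2\le\mathbb E\,\Lambda_\omega|Az|^2=4|A|^2$, and
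$$\mathbb E\,\Lambda_\omega\big[(z^{\mathsf T}Az-4\operatorname{tr}A)^2\big]=32\sum_{i\ne j}A_{ij}^2+\sum_jA_{jj}^2\,\Lambda\big[20-3\eta_j^2(1-\eta_j^2)\big]\le32|A|^2.$$
Here we used $\eta_j^2(1-\eta_j^2)\in\mathcal K$; for $j\in J$ this polynomial equals $\gamma_j^2+2\eta_j^2\gamma_j$.

Apply Cauchy–Schwarz to both terms of (8) and use (6). This gives (7), with constant $\sqrt{32}+8<14$.

### Step 3. The moments of $\xi$

Extend $\Lambda$ and $\Lambda_\omega$ to $\mathbb R[\xi]$ by assigning zero to monomials that are odd in some $\xi_j$ with $j\in J$. Let $m,\Sigma,\Theta$ be the mean, covariance and third central moment of $\xi$ under $\Lambda$. Define $m_\omega,\Sigma_\omega,\Theta_\omega$ similarly, and put $\tau=\mathbb E\,\Theta_\omega$.

The matrix $\Sigma_\omega$ is the direct sum of the $J^c$ block of $\Gamma_\omega$ and $\operatorname{diag}(\mu_{\omega,j})_{j\in J}$. So it is positive semidefinite with diagonal entries at most $1$. The same holds for $\Sigma$. Also $\|m\|,\|m_\omega\|\le1$.

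Given $\omega$, let $G$ be a centred Gaussian vector with covariance $\Sigma_\omega$. The true random vector $Y_0=m_\omega-m+G$ is centred and satisfies
$$\mathbb E\,Y_0^{\otimes2}=\Sigma,\qquad\Theta=\mathbb E\,Y_0^{\otimes3}+\tau.\tag{9}$$

The entries of $\tau$ with all indices outside $J$ are controlled by (7). Up to permutation, its only other nonzero entries are $\tau_{jjk}=\bar\Gamma_{jk}$ for $j\in J$ and $k\notin J$, where $\bar\Gamma=\mathbb E\,\Gamma_\omega$. If $u'$ denotes the part of $u$ supported outside $J$, then
$$|\tau(u,\cdot,\cdot)|^2\le196\,\Gamma(u')+|\bar\Gamma u'|^2+2\sum_{j\in J}u_j^2|\bar\Gamma e_j|^2.$$
By (6), $|\bar\Gamma x|^2\le4\Gamma(x)$ for all $x$. For $j\in J$ we have $\Gamma_{jj}\le\Lambda(\eta_j)=\Sigma_{jj}$. Hence
$$|\tau(u,\cdot,\cdot)|^2\le200\,\Sigma(u)\qquad(u\in\mathbb R^n).\tag{10}$$

### Step 4. Proof of (5)

Write $p(m+x)=p_0+p_1(x)+H(x,x)+T(x,x,x)$, with $p_1$ linear and $H,T$ symmetric. As $p$ is cubic and bounded by $3$ on $I^n$, polarization shows that $H$ and $T$ have norm at most $C$ as multilinear forms on $\ell_\infty^n$. We have
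$$\Lambda(p)=p_0+\langle H,\Sigma\rangle+\langle T,\Theta\rangle.$$
For every bounded centred random vector $Y$, the lower bound on $p$ gives
$$p_0+\mathbb E\,H(Y,Y)+\mathbb E\,T(Y,Y,Y)+8\delta(1+\mathbb E\|Y\|^4)\ge0.\tag{11}$$
Fix $\lambda=C\sqrt\ell$ large enough that $\lambda^2\vartheta\le\delta$.

*Second moments.* Let $0\preceq S\preceq2\Sigma$. Take a centred Gaussian vector with covariance $S$, and set to zero its coordinates of modulus above $2\lambda$. The result is symmetric, so its third moments vanish. By (2), (3) and (11), for a suitable $C_1$,
$$\Phi(S):=p_0+\langle H,S\rangle+C_1\delta\lambda^4\ge\delta.$$

Put $X=\Phi(\Sigma)\ge\delta$. Since $\Phi(S)+\Phi(2\Sigma-S)=2X$, we have $0\le\Phi(S)\le2X$. Using $\langle H,S\rangle=\Phi(S)-\Phi(0)$ and homogeneity, we obtain
$$p_0\le2X,\qquad\langle H,S\rangle\le X\quad\text{for }0\preceq S\preceq\Sigma.\tag{12}$$

*True third moments.* Suppose $Y$ is bounded and centred, with $\mathbb E\,H(Y,Y)\le CX$ and $\mathbb E\|Y\|^4\le C\lambda^8$. Let $t\ge1$. Apply (11) to the vector that equals $tY$ with probability $t^{-2}$ and $0$ otherwise, and then to its negative. This gives
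$$|\mathbb E\,T(Y,Y,Y)|\le C\mathcal E,\qquad\mathcal E:=X/t+t\delta\lambda^8.\tag{13}$$

Apply this to $Y_0$ after setting to zero the coordinates of $G$ of modulus above $\lambda$. Given $\omega$, the truncated $G$ is symmetric, and by (2) its covariance differs from $\Sigma_\omega$ by at most $C\vartheta$ in $\|\cdot\|_\wedge$. Since $\|m_\omega-m\|\le2$, the second and third moments of $Y_0$ change by at most $C\delta$ in that norm. So (12) and (13) give
$$|\langle T,\mathbb E\,Y_0^{\otimes3}\rangle|\le C\mathcal E.\tag{14}$$

*The tensor $\tau$.* Let $N=\lceil\log_2(1/\delta)\rceil$. For $1\le k\le N$, let $E_k$ be the spectral projection of $\Sigma$ for eigenvalues greater than $4^{-k}$. Put $E_0=0$, $E_{N+1}=\mathrm{Id}$ and $P_k=E_k-E_{k-1}$. Then
$$E_k^{\otimes3}-E_{k-1}^{\otimes3}=P_k\otimes E_k\otimes E_k+E_{k-1}\otimes P_k\otimes E_k+E_{k-1}\otimes E_{k-1}\otimes P_k.$$
By symmetry of $T$ and $\tau$, the number $\langle T,\tau\rangle$ is therefore a sum of $3(N+1)$ terms of the form
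$$\langle T,(P_k\otimes E\otimes E')\tau\rangle,\qquad E,E'\in\{E_{k-1},E_k\}.\tag{15}$$

Fix one such term and put $\sigma=2^{-k}$. We have $\Sigma(P_ke_i)\le4\sigma^2$. For $k\ge2$ this follows from the eigenvalue bound, and for $k=1$ from $\Sigma_{ii}\le1$. By (10), Lemma 4 applies to
$$M_i=\frac{\tau(P_ke_i,\cdot,\cdot)}{30\sigma},\qquad\alpha_j=Ee_j,\qquad\beta_j=E'e_j.$$
The term (15) equals $30\sigma\,\mathbb E\,T(U,a,b)$. If $k=N+1$, its modulus is at most $C\sigma\le C\delta$.

If $k\le N$, each of $U,a,b$ has covariance at most $\sigma^{-2}\Sigma$. For $U$ this follows from (10), and for $a,b$ from the definition of $E_k$. With independent random signs $\epsilon_1,\epsilon_2$, put
$$Z=\epsilon_1\bar U+\epsilon_2\bar a+\epsilon_1\epsilon_2\bar b.$$
Let $Y=Z/\sigma$ with probability $\sigma^4$, and $Y=0$ otherwise. By (2), (12) and Lemma 4,
$$\mathbb E\,H(Y,Y)=\sigma^2\,\mathbb E\,H(Z,Z)\le3X+C\delta,\qquad\mathbb E\|Y\|^4\le81\lambda^8,$$
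$$\mathbb E\,T(Y,Y,Y)=6\sigma\,\mathbb E\,T(\bar U,\bar a,\bar b)=6\sigma\,\mathbb E\,T(U,a,b)+O(\delta).$$
So (13) bounds the modulus of (15) by $C\mathcal E$.

Together with (9) and (14), this gives $|\langle T,\Theta\rangle|\le C_2\ell\,(X/t+t\delta\lambda^8)$, where we may take $C_2\ge1$. Choose $t=C_2\ell$. Then $|\langle T,\Theta\rangle|\le X+C\delta\ell^6$, and
$$\Lambda(p)=X-C_1\delta\lambda^4+\langle T,\Theta\rangle\ge-C_0\delta\ell^6.$$
This proves (5), and with it Proposition 5. ∎

## 4. Gluing the local certificates

We first need an estimate for products of Fourier multipliers that is independent of $n$.

**Lemma 6.** Let $a_1,\dots,a_n$ be entire functions with $a_j(0)=1$ and $|a_j(\zeta)-1|\le\beta\le\frac12$ for $|\zeta|\le4d$. On complex trigonometric polynomials of degree at most $d$, with the supremum norm,
$$\Big\|\prod_ja_j(\partial_j)-\mathrm{Id}\Big\|\le4\beta.$$

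*Proof.* Write $\log a_j(\zeta)=\sum_{k\ge1}c_{jk}\zeta^k$. Cauchy's estimate gives $|c_{jk}|\le2\beta(4d)^{-k}$. If the $\omega_j$ are independent uniform $k$-th roots of unity, then
$$\sum_jc_{jk}\partial_j^k=\mathbb E\Big(\sum_j\omega_jc_{jk}^{1/k}\partial_j\Big)^k.$$
Apply (1) to the real and imaginary parts of the direction vector. The operator has norm at most $(2d)^k\max_j|c_{jk}|\le2\beta\,2^{-k}$. Summing over $k$ and exponentiating gives the bound $e^{2\beta}-1\le4\beta$. ∎

Call a function of $\theta\in\mathbb C^n$ *admissible* if it is $2\pi$-periodic in each variable, real at real points, and even in every variable except at most one, in which it is odd.

**Proposition 7.** Let $\deg f\le d$ with $0\le f\le1$ on $I^n$, and put $\varphi(\theta)=f(\cos\theta_1,\dots,\cos\theta_n)$. There are $0<\varepsilon'\le\varepsilon/2$ and $h>0$, with $d\le1/h\le Cd\,\varepsilon^{-1/4}\mathcal L^{5/2}$, such that
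$$\varphi+\varepsilon'=\sum_i\Psi_i^2.$$
The sum is finite. The $\Psi_i$ are admissible and holomorphic near the strip $\|\operatorname{Im}\theta\|\le h$, and $\sum_i|\Psi_i|^2\le C^n$ on that strip.

*Proof.* With a large absolute constant $C_*$, put
$$\Delta=\frac{\pi}{\lceil C_*d\,\varepsilon^{-1/4}\mathcal L^{3/2}\rceil},\qquad\delta=(3d\Delta)^4,\qquad h=\frac{\Delta}{4\log(1/\delta)}.$$

*Charts in one variable.* For bounded periodic $u$, define
$$(\mathcal Su)(\theta)=\frac1{\pi h}\int_{\mathbb R}\operatorname{sech}\Big(\frac{\theta-t}h\Big)u(t)\,dt.$$
This function is holomorphic for $|\operatorname{Im}\theta|<\pi h/2$, and $\mathcal S$ preserves parity. For real $x$ and $|y|\le1$ we have
$$\operatorname{Re}\operatorname{sech}(x+iy)>0,\qquad|\operatorname{sech}(x+iy)|\le2\operatorname{sech}x.$$

For each grid point $z\in\{0,\Delta,\dots,\pi\}$, let $K_z$ be the image under $\mathcal S$ of the indicator of $\{t:\operatorname{dist}(t,\pm z+2\pi\mathbb Z)<\Delta/2\}$.

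Let $u_z$ be the $2\pi$-periodic function equal to $t-z$ on $(z-\Delta,z+\Delta)$, odd if $z\in\{0,\pi\}$ and even otherwise, and zero wherever these rules do not determine it. Put $w_z=\mathcal Su_z$.

On $|\operatorname{Im}\theta|\le h$ we have
$$\sum_zK_z=1,\qquad\sum_z|K_z|\le2,\qquad\operatorname{Re}K_z>0,\qquad|w_z|\le2\Delta.$$
Suppose also that $\operatorname{Re}\theta\in[0,\pi]$, and put $t_z=|\operatorname{Re}\theta-z|$. The kernel decays exponentially and reproduces affine functions, and $e^{-\Delta/(4h)}=\delta$. Hence
$$|K_z(\theta)|\le Ce^{-(t_z-\Delta/2)_+/h},\qquad|z+w_z(\theta)-\theta|\le C\Delta\delta\quad\text{if }t_z\le3\Delta/4.\tag{16}$$

*Approximation by local cubics.* For a grid point $z=(z_1,\dots,z_n)$, put $K_z(\theta)=\prod_jK_{z_j}(\theta_j)$ and $w_z(\theta)=(w_{z_j}(\theta_j))_j$. Define
$$F(\theta,s)=\sum_zK_z(\theta)\,\varphi\big(z+s\,w_z(\theta)\big),\qquad s\in\mathbb C.$$
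This is even and periodic in each $\theta_j$, because $\varphi$ is even about $0$ and about $\pi$. So to estimate $F$ on the strip we may assume $\operatorname{Re}\theta\in[0,\pi]^n$.

Fix such a $\theta$ and fix $s$. Then $F(\theta,s)=\big[\prod_ja_j(\partial_j)\varphi\big](\theta)$, where
$$a_j(\zeta)=\sum_{z}K_z(\theta_j)\,e^{\zeta D_z},\qquad D_z=z+s\,w_z(\theta_j)-\theta_j,$$
and $z$ runs over the one-dimensional grid.

Let $R=c_0/(d\Delta)$, with $c_0\le1/4$ a small absolute constant. Take $C_*$ large enough that $R\ge2$. Let $|s|\le R$ and $|\zeta|\le4d$. For each integer $i\ge0$, at most two grid points have $i\Delta\le t_z<(i+1)\Delta$. For these points,
$$|K_z(\theta_j)|\le Ce^{-i},\qquad|\zeta D_z|\le c_0(2i+12).$$
Summing over $i$ gives $|a_j(\zeta)-1|\le Cc_0\le\frac12$ for suitable $c_0$.

For $s=1$ there is a better bound. If $t_z\le3\Delta/4$, then $|\zeta D_z|\le C\delta$ by (16). Otherwise (16) gives $|K_z(\theta_j)|\le C\delta e^{-i}$. Thus $|a_j(\zeta)-1|\le C\delta$.

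By Lemma 6 and (1), throughout the strip,
$$|F(\theta,s)|\le C\quad(|s|\le R),\qquad|F(\theta,1)-\varphi(\theta)|\le C\delta.$$
Let $F_3(\theta)$ be the cubic Taylor polynomial of $F(\theta,\cdot)$ at $s=0$, evaluated at $s=1$. Cauchy's estimate gives $|F(\theta,1)-F_3(\theta)|\le CR^{-4}$. Therefore
$$|\varphi-F_3|\le C_3\delta\quad\text{on the strip}.\tag{17}$$

*The certificate.* Let $p_z(\xi)$ be the cubic Taylor polynomial of $\varphi(z+3\Delta\xi)$ at $\xi=0$. Put $\xi_z=w_z/(3\Delta)$, so that $\|\xi_z\|\le2/3$ on the strip. Then $F_3=\sum_zK_z\,p_z(\xi_z)$.

By (1) and Taylor's theorem, $p_z$ satisfies the hypotheses of Proposition 5 with $J=\{j:z_j\in\{0,\pi\}\}$. Let $s_{z,\alpha}$ be the resulting functions. With $\varepsilon'=2C_3\delta+C_0\delta\log^6(1/\delta)$, we get
$$\varphi+\varepsilon'=\Big(\sqrt{2C_3\delta+\varphi-F_3}\Big)^2+\sum_{z,\alpha}\Big(s_{z,\alpha}(\xi_z)\prod_j\sqrt{K_{z_j}(\theta_j)}\Big)^2.$$
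All radicands have positive real part, the first by (17). So the principal square roots are holomorphic, and they are even in every variable.

Changing the sign of $\theta_j$ changes the sign of $(\xi_z)_j$ if $j\in J$, and fixes it otherwise. Hence each function being squared is admissible. Their squared moduli sum to at most $C^n$, since $\sum_z|K_z|\le2^n$.

Finally, for $C_*$ large we have $\varepsilon'\le\varepsilon/2$, and $h$ satisfies the stated bounds. ∎

## 5. From analytic to polynomial certificates

We identify real trigonometric polynomials that are even in every variable with polynomials in $x_j=\cos\theta_j$. This preserves degree.

An admissible trigonometric polynomial is a polynomial in $x$, possibly multiplied by one factor $\sin\theta_j$. If it has degree at most $r$, its square therefore lies in $Q_{2r}$.

**Lemma 8.** If a real polynomial $\psi(x)$ has degree at most $m_j$ in $x_j$, where $m_j\ge1$, then
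$$13^n\|\psi\|_\infty+\psi\in Q_{6\sum_jm_j}.$$

*Proof.* First let $n=1$ and $m=m_1$. Put $c_k=(1-|k|/m)/m$ for $|k|<m$, so that $\sum c_k=1$. The function $u(\theta)=\sum c_k\cos2k\theta$ is a rescaled Fejér kernel, so it is nonnegative with mean $1/m$. Define
$$A_y(\theta)=\sqrt m\sum_{|k|<m}c_k\cos k\theta\cos ky,\qquad B_y(\theta)=\frac1{\sqrt m}\sum_{|l|\le2m}\cos l\theta\cos ly.$$
For $y$ uniform on the circle, Parseval gives $\mathbb E_yA_y^2\le1$ and $\mathbb E_yB_y^2\le5$.

The kernel $\sqrt m\,B_y$ reproduces even trigonometric polynomials of degree at most $2m$. Hence $\mathbb E_y[\psi(y)A_yB_y]=\psi\cdot(1+u)/2$, and so
$$\psi(\theta)=2\,\mathbb E_y[\psi(y)A_y(\theta)B_y(\theta)]-\sum_{|l|\le3m}\mathbb E_y[\psi(y)u(y)\cos ly]\cos l\theta.$$
Apply $AB=(\frac{A+B}2)^2-(\frac{A-B}2)^2$ to $A_yB_y$ and to $1\cdot\cos l\theta$. We obtain
$$\psi=\int\psi(y_\omega)\,q_\omega^2\,d\nu(\omega),\qquad V:=\int q_\omega^2\,d|\nu|\le6+7=13\ \text{ on }[-1,1].$$
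The signed measure $\nu$, the points $y_\omega$ and the polynomials $q_\omega(x)$ do not depend on $\psi$, and $\deg q_\omega\le3m$.

For general $n$, apply this identity in each variable. It shows that $\|\psi\|_\infty\prod_jV_j(x_j)+\psi$ is a sum of squares of degree at most $6\sum m_j$. Also,
$$13^n-\prod_jV_j=\sum_j13^{n-j}(13-V_j)\prod_{i<j}V_i.$$
Each $V_i$ is a sum of squares, and $13-V_j\in Q_{6m_j}$ by the Markov–Lukács theorem. ∎

**Proof of Theorem 1(a).** Let $\Psi=(\Psi_i)$ be given by Proposition 7, and put $B=\lceil1/h\rceil$. For $k\in\mathbb Z^n$, let $\Pi_k$ be the Fourier multiplier with symbol $\prod_j(1-|l_j/B-k_j|)_+$. These symbols sum to $1$.

The three functions $(1-|t|)_+e^{-st}$, for $s\in\{-1,0,1\}$, have integrable Fourier transforms. So, after the substitution $t=l/B-k$, they define multipliers of norm at most $C$ on bounded vector-valued functions.

Take $s_j=\operatorname{sign}k_j$, and apply the product of these multipliers to $\Psi(\theta-is/B)$. The result is $e^{|k|_1}\Pi_k\Psi$. Consequently, at real points,
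$$|\Pi_k\Psi|\le C^ne^{-|k|_1}.$$

Put $\Psi^N=\sum_{|k|_1\le N}\Pi_k\Psi$. The total symbol is real and even in each variable. So the components of $\Psi^N$ are admissible trigonometric polynomials, of degree at most $(N+n)B$. Moreover $|\Psi-\Psi^N|\le C^ne^{-N/2}$ on $\mathbb R^n$.

Thus $|\Psi^N|^2\in Q_{2(N+n)B}$, and the remainder $\psi=f+\varepsilon'-|\Psi^N|^2$ satisfies
$$\deg\psi\le2(N+n)B,\qquad\|\psi\|_\infty\le C^ne^{-N/2}.$$

Group the terms $\Pi_k\psi$ according to $(|k_1|,\dots,|k_n|)$. This gives $\psi=\sum\psi_k$, summed over $k\in\mathbb Z_{\ge0}^n$ with $|k|_1\le2N+3n$. Each $\psi_k$ is a real polynomial of degree at most $(k_j+1)B$ in $x_j$, with $\|\psi_k\|_\infty\le C^n\|\psi\|_\infty$. The number of terms is at most
$$e^{(2N+3n)/8}\sum_{k\in\mathbb Z_{\ge0}^n}e^{-|k|_1/8}\le C^ne^{N/4}.$$

Applying Lemma 8 to each term gives $C^ne^{-N/4}+\psi\in Q_{6(2N+4n)B}$. Choose $N=\lceil C_4(n+\mathcal L)\rceil$ so that this added constant is at most $\varepsilon/2$. Then $f+\varepsilon\in Q_{C(n+\mathcal L)B}$. Since $B\le Cd\,\varepsilon^{-1/4}\mathcal L^{5/2}$, the result follows. ∎

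## 6. The lower bound

**Lemma 9.** There are absolute constants $0<a\le1\le A$ with the following property. For each $n\ge3$ there are an integer $k\ge\max(2,an)$, a polynomial $q$ of degree at most $4$, and a finitely supported signed measure $\nu$ on $I^n$ such that:

1. $0\le q(v)\le1+\|v\|^4$ on $\mathbb R^n$;
2. $\int P^2\,d\nu\ge0$ for every real polynomial $P$ of degree at most $k$;
3. $\int1\,d\nu\le1$ and $\int q\,d\nu\le-a$;
4. $\nu$ has total variation at most $A^k$.

*Proof.* We use the following theorem of Grigoriev and Schoenebeck [14, 15]. For $n\ge n_0$ there is a system of equations $\prod_{i\in e}v_i=b_e$, with $|e|=3$ and $b_e=\pm1$, such that:

- every point of $\{\pm1\}^n$ satisfies at most $3/4$ of the equations;
- for some $k\ge\max(2,cn)$, there is a linear functional $\tilde{\mathbb E}$ on functions of degree at most $2k$ on $\{\pm1\}^n$ with $\tilde{\mathbb E}1=1$, with $\tilde{\mathbb E}P^2\ge0$ for $\deg P\le k$, and with $\tilde{\mathbb E}\prod_{i\in e}v_i=b_e$ for all $e$.

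Write $v^S=\prod_{i\in S}v_i$. Cauchy–Schwarz gives $|\tilde{\mathbb E}v^S|\le1$ for $|S|\le2k$. So $\tilde{\mathbb E}$ is represented by the signed measure $\nu(v)=2^{-n}\sum_{|S|\le2k}(\tilde{\mathbb E}v^S)\,v^S$ on $\{\pm1\}^n$, whose total variation is at most $2^n$.

By compactness and comparison of growth, there is an absolute $K$ such that
$$\big||v_1v_2v_3|-1\big|\le\tfrac14+K\sum_{i=1}^3(v_i^2-1)^2\quad\text{on }\mathbb R^3.$$
Comparing $v$ with its vector of signs shows that
$$q_0(v)=\tfrac34+\operatorname*{avg}_e\Big[-b_ev^e+K\sum_{i\in e}(v_i^2-1)^2\Big]$$
is nonnegative on $\mathbb R^n$. Also $q_0\le C(1+\|v\|^4)$ and $\int q_0\,d\nu=-1/4$. Take $q=q_0/C$.

For $3\le n<n_0$, take $k=2$ and a small positive multiple of the Choi–Lam polynomial [17],
$$1+v_1^2v_2^2+v_2^2v_3^2+v_3^2v_1^2-4v_1v_2v_3.$$
It is nonnegative but not a sum of squares. Choose a functional on quartics in three variables that separates it from the sums of squares. Represent this functional by a finitely supported signed measure on $I^3\times\{0\}$, and rescale. Adjusting $a$ and $A$ completes the proof. ∎

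**Proof of Theorem 1(b).** Let $m$ be the largest odd integer with $4m\le d$, so $m\ge d/12$. Let $S$ be the polynomial of degree $m$ with $S(\sin\theta)=\sin m\theta$.

Define $h$ by $\varepsilon=ah^4/4$. Let $R\ge2$ be a large absolute constant, and assume $\varepsilon$ is small enough that $hR\le1/2$. Put
$$f(x)=\tfrac12h^4\,q\big(S(x_1)/h,\dots,S(x_n)/h\big).$$
Then $\deg f\le d$ and $0\le f\le1$ on $I^n$.

Suppose $f+\varepsilon\in T_r$ with $r\le km/(hR)$. Substituting $x_j=\sin\theta_j$ gives $f+\varepsilon=|P(\theta)|^2$, where $P$ is a real vector-valued trigonometric polynomial of degree at most $r/2$. For real $\theta$, property 1 gives
$$|P(\theta)|\le C(h^2+m^2\|\theta\|^2).$$

For real vectors $\alpha,\beta$, the function $t\mapsto e^{ir\|\beta\|t/2}P(\alpha+t\beta)/(t+i)^2$ is bounded and holomorphic in the upper half-plane. The maximum principle, applied at $t=i$, gives
$$|P(\alpha+i\beta)|\le C\big(h^2+m^2\|\alpha\|^2+m^2\|\beta\|^2\big)\,e^{r\|\beta\|/2}.$$

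Define $G(v)=h^{-2}P(\arcsin(hv)/m)$, with $\arcsin$ applied coordinatewise. Since $|\arcsin z|\le2|z|$ for $|z|\le1/2$, the map $G$ is holomorphic on the polydisc $\|v\|\le R$, and there
$$|G|\le CR^2e^{rhR/m}\le CR^2e^k.$$

On $I^n$ we have $|G|^2=q/2+a/4\le2$. By property 3,
$$\int|G|^2\,d\nu\le-a/4.\tag{18}$$

Let $G_k$ be the Taylor polynomial of $G$ at $0$ of total degree $k$. It has real coefficients. Cauchy's estimate along complex lines through the origin gives, on $I^n$,
$$|G-G_k|\le CR^{1-k}e^k\le C\big(e/\sqrt R\big)^k,$$
where we used $k\ge2$. For large $R$ this is at most $1$, and properties 2 and 4 then give
$$\int|G|^2\,d\nu\ge\int|G_k|^2\,d\nu-C\big(Ae/\sqrt R\big)^k\ge-C\big(Ae/\sqrt R\big)^k.$$
For a sufficiently large absolute $R$, this contradicts (18). Therefore
$$D_T(n,d,\varepsilon)>km/(hR)\ge c\,nd\,\varepsilon^{-1/4}.\qquad∎$$

## 7. Proofs of the corollaries

**Proof of Corollary 2.** Put $\varepsilon=C(nd/r)^4\log^{14}(r/(nd))$. Theorem 1(a) gives $D_Q(n,d,\varepsilon)\le r$. If $|f|\le1$ on $I^n$, apply this to $(f-\min f)/2$. We get $\Lambda(f)\ge\min f-2\varepsilon$. By the minimax theorem,
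$$\inf_\mu\sup_f\Big(\int f\,d\mu-\Lambda(f)\Big)=\sup_f\big(\min f-\Lambda(f)\big)\le2\varepsilon.$$
The class of $f$ is symmetric under $f\mapsto-f$, so this is the upper bound.

For the lower bound, put $\varepsilon=c(nd/r)^4$. Theorem 1(b) gives $f$ with $0\le f\le1$ on $I^n$ and $f+\varepsilon\notin Q_r$. The cone $Q_r$ is closed. Separating, perturbing by a point evaluation and normalizing gives $\Lambda$ with $\Lambda(f)<-\varepsilon$. On the other hand $\int f\,d\mu\ge0$ for every $\mu$. ∎

**Proof of Corollary 3.** We lift the constraints to new variables, following the approach of [18]. Put $M=\kappa(2\kappa/\varepsilon)^{2L-1}$ and
$$F(x,u)=f(x)+\varepsilon/2+M\sum_i(u_i-g_i(x))^2\quad\text{on }I^n\times[0,2]^m.$$
The sum is at least $v(x)^2$. If $\kappa v^{1/L}\ge\varepsilon/2$, then $Mv^2\ge\kappa v^{1/L}$. Hence $0\le F\le11mM$.

After an affine change of the $u_i$, apply Theorem 1(a) to $F/(11mM)$ with accuracy $\varepsilon/(22mM)=1/(11K)$. This represents $F+\varepsilon/2$ using the generators $1-x_j^2$ and $u_i(2-u_i)$, in degree at most $C(n+m)dK^{1/4}\log^{7/2}K$.

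Substitute $u=g(x)$. The left side becomes $f+\varepsilon$, and degrees grow by a factor of at most $d$. Finally,
$$2g_i(2-g_i)=g_i(2-g_i)^2+g_i^2(2-g_i),$$
and $2-g_i\in Q_{Cnd}$ by Theorem 1(a). ∎

## References

1. G. Blekherman, F. Rincón, R. Sinn, C. Vinzant, J. Yu, *Moments, sums of squares, and tropicalization*, arXiv:2203.06291.
2. M. Laurent, L. Slot, *An effective version of Schmüdgen's Positivstellensatz for the hypercube*, Optim. Lett. 17 (2023).
3. L. Baldi, L. Slot, *Degree bounds for Putinar's Positivstellensatz on the hypercube*, SIAM J. Appl. Algebra Geom. 8 (2024).
4. S. Gribling, E. de Klerk, J. C. Vera, *Squared polynomial approximation kernels for the hypercube: improved error bounds and implications for Lasserre hierarchies*, arXiv:2605.31496.
5. F. Bach, A. Rudi, *Exponential convergence of sum-of-squares hierarchies for trigonometric polynomials*, arXiv:2211.04889.
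6. A. Taveira Blomenhofer, S. Gribling, D. Henrion, M. Korda, P. Kumar, V. Magron, L. Slot, L. F. Vargas, J. Vera, *Optimal degree bounds for sum-of-squares representations*, arXiv:2610.24638.
7. Y. Zhao, T. Gan, *Sharp degree bounds for Putinar certificates in terms of the positivity margin via analytic sums of squares*, arXiv:2610.26976.
8. K. Fang, H. Fawzi, *The sum-of-squares hierarchy on the sphere and applications in quantum information theory*, Math. Program. 190 (2021).
9. C. Fefferman, D. H. Phong, *On positivity of pseudo-differential operators*, Proc. Natl. Acad. Sci. USA 75 (1978).
10. B. Barak, P. Raghavendra, D. Steurer, *Rounding semidefinite programming hierarchies via global correlation*, FOCS 2011.
11. P. Raghavendra, N. Tan, *Approximating CSPs with global cardinality constraints using SDP hierarchies*, SODA 2012.
12. R. Eldan, *Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation*, Probab. Theory Related Fields 176 (2020).
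13. R. Blei, *Multi-dimensional extensions of the Grothendieck inequality and applications*, Ark. Mat. 17 (1979).
14. D. Grigoriev, *Linear lower bound on degrees of Positivstellensatz calculus proofs for the parity*, Theoret. Comput. Sci. 259 (2001).
15. G. Schoenebeck, *Linear level Lasserre lower bounds for certain k-CSPs*, FOCS 2008.
16. G. Stengle, *Complexity estimates for the Schmüdgen Positivstellensatz*, J. Complexity 12 (1996).
17. M.-D. Choi, T.-Y. Lam, *Extremal positive semidefinite forms*, Math. Ann. 231 (1977).
18. O. Heijmans-Kuryatnikova, J. C. Vera, L. F. Zuluaga, *Degree bounds for Positivstellensätze of general semialgebraic sets*, arXiv:2605.15821.
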